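\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\calD}{\mathcal D}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calN}{\mathcal N}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
\newcommand{\q}{\mathfrak q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Qlbar}{\overline{\QQ}_\ell}
\newcommand{\Gbar}{\overline{\Gamma}}
\newcommand{\conn}{\mathrm{conn}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
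\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Frob}{Frob}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{A short proof of the effective open image theorem for abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a number field $K$. Zywina proved that the $\ell$-adic Galois image of $A$ has bounded index in the integral points of its Zariski closure, once $\ell$ exceeds a bound that is polynomial in $[K:\QQ]$, the Faltings height of $A$ and the norm of one auxiliary prime. We give a short proof of all parts of his theorem. One Frobenius element and Jordan's theorem show that the logarithms of the unipotent elements of the image modulo $\ell$ span every root space, and an elementary count then determines the commutator subgroup. This replaces the theorems of Nori, Larsen--Pink and Larsen. The abelian quotient is handled by a local computation at $\ell$.
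\end{abstract}

\maketitle

\section{Introduction}

Consider an abelian variety $A$ over a number field $K$. Let $g\geq 1$ be its dimension and put $n:=2g$. For a prime $\ell$, the absolute Galois group $\Gal_K$ acts on the Tate module $T_\ell(A)$. A choice of $\ZZ_\ell$-basis turns this action into a representation
\[
\rho_{A,\ell}\colon \Gal_K\to \GL_n(\ZZ_\ell).
\]

\begin{definition}
We write $G_{A,\ell}$ for the Zariski closure of $\rho_{A,\ell}(\Gal_K)$ in $\GL_{n,\QQ_\ell}$, and $G^\circ_{A,\ell}$ for its identity component. Their closures in $\GL_{n,\ZZ_\ell}$ are flat group schemes over $\ZZ_\ell$, denoted by $\calG_{A,\ell}$ and $\calG_{A,\ell}^\circ$.
\end{definition}

Zywina \cite{Zyw} bounded the index of $\rho_{A,\ell}(\Gal_K)$ in $\calG_{A,\ell}(\ZZ_\ell)$ for all $\ell$ beyond an effective threshold. The purpose of this paper is to give a simpler proof of his theorem.

\subsection{The invariants}

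By Faltings \cite{Fal}, the group $G_{A,\ell}^\circ$ is reductive. Let $r$ be its rank, and let $K_A^\conn/K$ be the finite extension whose absolute Galois group is $\rho_{A,\ell}^{-1}(G_{A,\ell}^\circ(\QQ_\ell))$. Serre showed that neither $r$ nor $K_A^\conn$ depends on $\ell$; see \cite[no.~133]{Ser00} and \cite{LP97}.

At a prime $\q$ of $K$ where $A$ has good reduction, the eigenvalues of Frobenius generate a subgroup $\Phi_{A,\q}$ of $\CC^\times$. We fix such a prime for which $\Phi_{A,\q}\cong\ZZ^r$; these exist by the same references. Finally, $h(A)$ is the stable Faltings height of $A$.

\subsection{Main result}

\begin{thm}[{Zywina \cite[Theorem~1.2]{Zyw}}]\label{T:main}
There exist $c,\gamma>0$, depending only on $g$, such that every prime
\begin{equation}\label{E:threshold}
\ell\geq c\cdot\max\{[K:\QQ],\,h(A),\,N(\q)\}^\gamma
\end{equation}
has the following properties.
\begin{enumerate}
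\item[(a)] The index $[\calG_{A,\ell}(\ZZ_\ell):\rho_{A,\ell}(\Gal_K)]$ is bounded in terms of $g$ and $[K:\QQ]$.
\item[(b)] This index is bounded in terms of $g$ alone when $\ell$ is unramified in $K_A^\conn$.
\item[(c)] The $\ZZ_\ell$-group scheme $\calG_{A,\ell}^\circ$ is reductive.
\item[(d)] The groups $\rho_{A,\ell}(\Gal_{K_A^\conn})$ and $\calG_{A,\ell}^\circ(\ZZ_\ell)$ have the same commutator subgroup.
\end{enumerate}
\end{thm}

We obtain (a) and (b) from a single estimate. If $e$ is the largest ramification index of a prime of $K$ above $\ell$, then under \eqref{E:threshold} we have
\begin{equation}\label{E:index}
[\calG_{A,\ell}(\ZZ_\ell):\rho_{A,\ell}(\Gal_K)]\leq n^{4n^2+2n}\,(15^{n^2}e)^{g+1}.
\end{equation}

\begin{remark}
For $\ell$ large in terms of $A$, parts (c) and (d) are due to Wintenberger \cite{Win}, who built on work of Serre \cite{Ser00}. Hui and Larsen \cite{HL} gave another proof of Wintenberger's maximality theorem, using Nori theory and Bruhat--Tits theory. The only proof of the full effective statement that we know is the one in \cite{Zyw}.

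All of these arguments attach an auxiliary algebraic group to the image modulo $\ell$ and compare it with the $\ell$-adic monodromy group. In \cite{Zyw}, parts (c) and (d) rest on the theorems of Nori \cite{Nori}, Larsen--Pink \cite{LP11} and Larsen \cite{Lar}, on two criteria of Wintenberger, and on a finiteness theorem for the possible maximal tori, which is needed to compare ranks. Parts (a) and (b) use in addition the centre of the Mumford--Tate group, Serre's groups $S_{\mathfrak m}$, Henniart's local algebraicity theorem and bounds for tame inertia weights.

We construct no auxiliary group, so there are no ranks to compare, and we quote none of the results just listed. We keep the theorem of Masser and W\"ustholz, through which the height enters. Our group theory uses Jordan's theorem and textbook facts on reductive groups. The one arithmetic input that is absent from \cite{Zyw} is the standard description of semistable characters of a local field, applied to $A$ at the primes above $\ell$.
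\end{remark}

\begin{remark}
Several ideas below are borrowed. From \cite{Zyw} we take the use of Masser--W\"ustholz over extensions of bounded degree, the norm estimate that gives Serre's Frobenius torus good reduction, and the separate treatment of the abelian quotient by determinants, minors and Lang's theorem. What we prove in \S\ref{SS:reductive} is essentially a case of \cite[Th\'eor\`eme~1]{Win}, and studying a schematic closure through its big cell goes back to Bruhat and Tits \cite{BT}. The Lie algebra spanned by logarithms is Nori's, and products of one-parameter subgroups are a familiar tool in that theory; see \cite{Nori,HP}. Lemma~\ref{L:Jordan} is close to \cite[Theorem~C]{Nori}, and Lemma~\ref{L:lift} is Serre's lifting argument \cite[IV.3.4]{Ser98}. Splitting a Lie algebra into root spaces by a diagonal element that normalizes it is a form of Gabber's torus trick \cite[Chapter~1]{Katz}. The induction on roots in \S\ref{SS:roots} does the job of the Borel--de Siebenthal argument in \cite{Win,HL}.
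\end{remark}

\subsection{Notation}

Let $k$ be the residue field of $\Qlbar$; it is an algebraic closure of $\FF_\ell$. A bar over an integral matrix, or over a group of them, denotes reduction. The commutator subgroup $B'$ of a profinite group $B$ is understood to be closed. A reductive group scheme is smooth and affine with connected reductive fibres. For $\Delta\subseteq\GL_n(\FF_\ell)$, let $\Delta^+$ be the subgroup generated by the unipotent elements of $\Delta$. It is normal, and its index is prime to $\ell$ because it contains every element of $\ell$-power order.

\subsection{Overview}

The results that we quote are collected in \S\ref{S:background}. Three elementary lemmas on logarithms of unipotent matrices are proved in \S\ref{S:group}. Parts (c) and (d) are proved in \S\ref{S:cd}, where the main step is Proposition~\ref{P:roots}. We treat the abelian quotient in \S\ref{S:abelian} and deduce (a) and (b) in \S\ref{S:ab}.

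\section{Background}\label{S:background}

\subsection{The theorem of Masser and W\"ustholz}

The next statement is Corollaries 1 and 2 of \cite{MW}, with the dependence on the field given in the closing remark of that paper.

\begin{thm}\label{T:MW}
There exist $c_0,\gamma_0>0$, depending only on $g$, with the following property. If $L/K$ is finite and $\ell\geq c_0\max\{[L:\QQ],h(A)\}^{\gamma_0}$, then $\Gal_L$ acts semisimply on $A[\ell]$ with commutant $\End(A_L)\otimes\FF_\ell$.
\end{thm}

\subsection{Semistability}\label{SS:semistable}

Put $F:=K(A[15])$, so that $[F:K]\leq 15^{n^2}$. The field $K_A^\conn$ lies in both $K(A[3^\infty])$ and $K(A[5^\infty])$. The degree of $FK_A^\conn/F$ is therefore a power of $3$ and a power of $5$, so $K_A^\conn\subseteq F$.

By Raynaud's criterion, $A_F$ has semistable reduction at every finite place $v$ \cite[IX, 4.7]{SGA7}. This has the following consequences for $V:=T_\ell(A)\otimes\QQ_\ell$. If $v\nmid\ell$, then the inertia group $I_v$ acts unipotently on $V$ \cite[IX, 3.5]{SGA7}. If $v\mid\ell$, then $V$ is a semistable representation of $\Gal_{F_v}$ with Hodge--Tate weights $0$ and $1$; see \cite{CI}. Semistability passes to duals, tensor products and subquotients \cite{Fon}.

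For $v\mid \ell$, let $\OO_v$ be the valuation ring of $F_v$, and let $\theta_v\colon I_v\to\OO_v^\times$ be the restriction to inertia of a Lubin--Tate character. It is surjective.

\begin{prop}\label{P:characters}
For every semistable character $\psi\colon\Gal_{F_v}\to\Qlbar^\times$ there are unique integers $a_\sigma$, indexed by the $\QQ_\ell$-embeddings $\sigma\colon F_v\to\Qlbar$, such that $\psi|_{I_v}=\prod_\sigma(\sigma\circ\theta_v)^{a_\sigma}$. The integer $a_\sigma$ is the Hodge--Tate weight of $\psi$ at $\sigma$.
\end{prop}

This combines two standard facts; see \cite[III, Appendix]{Ser98}, \cite{Fon} and \cite[Appendix~B]{Con11}. The $\sigma$-conjugate of a Lubin--Tate character is crystalline, with weight $1$ at $\sigma$ and $0$ at the other embeddings. A semistable character whose weights all vanish is unramified.

\subsection{Reductive groups and finite groups}\label{SS:facts}

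Suppose that $\ell>\max\{n,3\}$. Let $H\subseteq\GL_{n,\FF_\ell}$ be connected and reductive, with derived group $S$. Let $\fg_\alpha$ be the root spaces of $H_k$ for some maximal torus.
\begin{enumerate}
\item[(R1)] We have $[\fg_\alpha,\fg_{\alpha'}]=\fg_{\alpha+\alpha'}$ whenever $\alpha$, $\alpha'$ and $\alpha+\alpha'$ are roots. The root spaces generate the Lie algebra $\Lie S_k$.
\item[(R2)] The group $H(\FF_\ell)^+$ is perfect and equals $H(\FF_\ell)'$. In particular, it lies in $S(\FF_\ell)$.
\item[(R3)] We have $|S(\FF_\ell)|\leq(2\ell)^{\dim S}$.
\end{enumerate}
To recall why, let $\widetilde S\to S$ be the simply connected cover. Its degree has no prime factor above $n$, so it identifies the Lie algebras. Then (R1) is read off from a Chevalley basis, whose constants $N_{\alpha,\alpha'}$ are $\pm1$, $\pm2$ or $\pm3$. The group $\widetilde S(\FF_\ell)$ is perfect and generated by unipotent elements, and its image contains every commutator and every unipotent element of $H(\FF_\ell)$. This gives (R2), and the order formula gives (R3); see \cite[Chapter~24]{MT}.

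We also need Jordan's theorem: there is a constant $J(m)$ such that every finite subgroup of $\GL_m(k)$ of order prime to $\ell$ has an abelian subgroup of index at most $J(m)$. This is the theorem over $\CC$ \cite[\S36]{CR}, since representations of such a group lift to characteristic zero \cite[\S15.5]{Ser77}. We put
\[
b:=n\,J(n^2).
\]

\section{Some group theory}\label{S:group}

In this section $\ell$ is any prime greater than $2n^5$. The series $\log$ and $\exp$, truncated after degree $n-1$, are inverse bijections between unipotent and nilpotent matrices over $\FF_\ell$. We have $u^s=\exp(s\log u)$ for $u$ unipotent and $s\in\ZZ$. For a subgroup $\Delta\subseteq\GL_n(\FF_\ell)$, define
\[
\fn(\Delta):=\text{the $\FF_\ell$-span of }\{\log u: u\in\Delta\text{ unipotent}\}\subseteq M_n(\FF_\ell).
\]
This space is stable under conjugation by $\Delta$.

\subsection{Counting}

\begin{lemma}\label{L:count}
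The space $\fn(\Delta)$ is a Lie algebra. If $d$ is its dimension, then $|\Delta^+|\geq\frac12(\ell/n^3)^d$.
\end{lemma}

\begin{proof}
Take $X=\log u$ with $u\in\Delta$ unipotent, and take $Y\in\fn(\Delta)$. The polynomial $\exp(sX)\,Y\exp(-sX)$ has degree less than $\ell$ in $s$, and its values on $\FF_\ell$ lie in $\fn(\Delta)$. So do its coefficients, one of which is $[X,Y]$. This proves the first claim.

For the second, we may assume that $d\geq1$. Choose a basis $X_1,\dots,X_d$ of $\fn(\Delta)$ consisting of logarithms of unipotent elements of $\Delta$. The polynomial map
\[
\phi(s_1,\dots,s_d):=\exp(s_1X_1)\cdots\exp(s_dX_d)
\]
has degree at most $nd\leq n^3$ and sends $\FF_\ell^d$ into $\Delta^+$. Its partial derivatives at $0$ are the $X_i$, so some $d$ entries of $\phi$ have a Jacobian determinant that is not the zero polynomial. This determinant has degree at most $n^5$, and hence at most $n^5\ell^{d-1}\leq\ell^d/2$ zeros in $\FF_\ell^d$. Each of the other points is isolated in its fibre under the chosen $d$ entries. By B\'ezout's inequality, a fibre has at most $n^{3d}$ isolated points. So $\phi$ takes at least $\ell^d/(2n^{3d})$ values on $\FF_\ell^d$.
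\end{proof}

\subsection{Irreducibility}

\begin{lemma}\label{L:Jordan}
Let $W\subseteq k^n$ be a $\Delta$-stable subspace on which every subgroup of index at most $b$ in $\Delta$ acts irreducibly. Then $\fn(\Delta)$ acts irreducibly on $W$.
\end{lemma}

\begin{proof}
The stable subspaces of $\fn(\Delta)$ and of $\Delta^+$ are the same, and $\Delta^+$ acts semisimply on $W$ by Clifford's theorem. It is therefore enough to show that $C:=\End_{\Delta^+}(W)$ consists of scalars.

The group $\Delta/\Delta^+$ has order prime to $\ell$ and acts on $C$ by conjugation. By Jordan's theorem, a subgroup $\Delta_1\subseteq\Delta$ of index at most $J(n^2)$ acts on $C$ through an abelian group of order prime to $\ell$. Hence $C$ is spanned by nonzero elements $x$ satisfying
\[
\delta x\delta^{-1}=\chi(\delta)\,x\qquad(\delta\in\Delta_1)
\]
for some character $\chi$ depending on $x$. The kernel of such an $x$ is stable under $\Delta_1$, so $x$ is invertible. Taking determinants gives $\chi^{\dim W}=1$. Thus $x$ commutes with the subgroup $\ker\chi$, whose index in $\Delta$ is at most $nJ(n^2)=b$. By Schur's lemma, $x$ is a scalar.
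\end{proof}

\subsection{Lifting}

\begin{lemma}\label{L:lift}
Let $\calH$ be a closed subgroup scheme of $\GL_{n,\ZZ_\ell}$, put $\fh:=\Lie\calH_{\FF_\ell}$, and let $B$ be a closed subgroup of $\calH(\ZZ_\ell)$. Then $\fn(\overline B)\subseteq\fh$. If equality holds, then $B$ is the full inverse image of $\overline B$ in $\calH(\ZZ_\ell)$.
\end{lemma}

\begin{proof}
For $i\geq1$, let $H_i$ be the kernel of $\calH(\ZZ_\ell)\to\calH(\ZZ/\ell^i\ZZ)$. The map $1+\ell^iX\mapsto\overline X$ embeds $H_i/H_{i+1}$ in the additive group $\fh$.

Let $x=1+N\in B$ have unipotent reduction $u$. Then $N^n\equiv0\pmod\ell$, and so $N^\ell\equiv0\pmod{\ell^2}$. Since $\binom{\ell}{j}\equiv(-1)^{j-1}\ell/j\pmod{\ell^2}$ for $0<j<\ell$, the binomial theorem gives the case $i=1$ of
\[
x^{\ell^i}\equiv1+\ell^i\log u\pmod{\ell^{i+1}}.
\]
The other cases follow by taking $\ell$-th powers. So the image of $B\cap H_i$ in $\fh$ contains $\fn(\overline B)$ for every $i\geq 1$, which proves the inclusion. If $\fn(\overline B)=\fh$, then $B\cap H_i$ maps onto $H_i/H_{i+1}$ for every $i$. As $B$ is closed, it then contains $H_1$.
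\end{proof}

\section{Proof of Theorem~\ref{T:main}(c) and (d)}\label{S:cd}

Choose $c$ and $\gamma$, depending only on $g$, so that \eqref{E:threshold} implies
\begin{equation}\label{E:ell}
\ell>\max\Big\{n^{4n^2},\ \ 15^{n^2}[K:\QQ],\ \ (2N(\q))^{n^4},\ \ c_0\max\{15^{n^2}b\,[K:\QQ],\,h(A)\}^{\gamma_0}\Big\}.
\end{equation}
For the rest of the paper we fix a prime $\ell$ satisfying \eqref{E:ell}, and we abbreviate
\[
\rho:=\rho_{A,\ell},\qquad G:=G_{A,\ell}^\circ,\qquad\calG:=\calG_{A,\ell}^\circ,\qquad\Gamma:=\rho(\Gal_{K_A^\conn})=\rho(\Gal_K)\cap G(\QQ_\ell).
\]
Since $G$ is connected, every subgroup of finite index in $\Gamma$ is Zariski dense in $G$.

\subsection{Two properties of the image}

Arithmetic enters the proof of (c) and (d) only through the reductivity of $G$ and the next two lemmas. We have $\q\nmid\ell$ by \eqref{E:ell}. The matrix $t:=\rho(\Frob_\q)$ is semisimple, and its characteristic polynomial has integer coefficients. By Weil, all complex conjugates of its eigenvalues $\pi_1,\dots,\pi_n\in\Qlbar$ have absolute value $N(\q)^{1/2}$.

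\begin{lemma}\label{L:Frobenius}
The element $t$ lies in $\Gamma$ and generates a Zariski dense subgroup of a maximal torus $T$ of $G$. Distinct elements of the set $\{\pi_i/\pi_j\}$ have distinct images in $k$.
\end{lemma}

\begin{proof}
The Zariski closure $T$ of $\langle t\rangle$ is diagonalizable over $\Qlbar$. Evaluation at $t$ identifies its character group with the group generated by the $\pi_i$, which is isomorphic to $\Phi_{A,\q}\cong\ZZ^r$. So $T$ is a torus of dimension $r$ in $G_{A,\ell}$. It is thus a maximal torus of $G$, and $t\in\Gamma$.

Suppose that $\pi_i/\pi_j\neq\pi_{i'}/\pi_{j'}$. The nonzero algebraic integer $\pi_i\pi_{j'}-\pi_{i'}\pi_j$ has at most $n^4$ conjugates, each of absolute value at most $2N(\q)$. By \eqref{E:ell}, its norm is a nonzero integer of absolute value less than $\ell$. Its image in $k$ is therefore nonzero.
\end{proof}

\begin{lemma}\label{L:summands}
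There is a decomposition $k^n=\bigoplus_jW_j$ in which each $W_j$ is stable under $\calG(k)$ and is irreducible under every subgroup of index at most $b$ in $\Gbar$.
\end{lemma}

\begin{proof}
Such a subgroup $\Delta$ is the image of $\Gal_L$ for an extension $L/K_A^\conn$ of degree at most $b$. By \eqref{E:ell}, Theorem~\ref{T:MW} applies to $L$. So $\Delta$ acts semisimply on $k^n$, and by the double centralizer theorem its $k$-span is the commutant of $\End(A_L)$ in $M_n(k)$.

The ring $\End(A_L)$ commutes with $\rho(\Gal_L)$, and hence with the closure $\calG$ of this group. So $\calG(k)$ lies in the span of $\Delta$. It follows that $\Delta$, $\Gbar$ and $\calG(k)$ have the same stable subspaces. Any decomposition of $k^n$ into irreducible $\Gbar$-modules will now do.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}(c)}\label{SS:reductive}

Let $\OO$ be the valuation ring of $E:=\QQ_\ell(\pi_1,\dots,\pi_n)$. It suffices to show that $\calG_\OO$, which is the closure of $G_E$ in $\GL_{n,\OO}$, is reductive.

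By Lemma~\ref{L:Frobenius}, the difference of two distinct eigenvalues $\pi,\pi'$ of $t$ is a unit. The projectors $\prod_{\pi'\neq\pi}(t-\pi')/(\pi-\pi')$ thus have entries in $\OO$, and we may work in a basis of $\OO^n$ in which $t$ is diagonal. Then $T_E$ is a subtorus of the diagonal torus. Its closure $\calT\subseteq\calG_\OO$ is a split torus with the same character group, and $t\in\calT(\OO)$.

\smallskip
\noindent\emph{Smoothness.} Let $\lambda$ be any cocharacter of $\calT$ that is regular, that is, orthogonal to no root of $G$. Its weight spaces, ordered by weight, define a block diagonal subgroup $M$ and two opposite block unitriangular subgroups $U_\pm$ of $\GL_{n,\OO}$. Multiplication identifies $U_-\times M\times U_+$ with an open subscheme $\Omega$ of $\GL_{n,\OO}$.

The groups $N_\pm:=G_E\cap U_{\pm}$ are the unipotent radicals of two opposite Borel subgroups containing $T_E$. The big cell $N_-\times T_E\times N_+$ is dense in $G_E$ and closed in $\Omega_E$, so it equals $G_E\cap\Omega$. A product of flat schemes is flat, so taking closures in $\Omega$ gives
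\begin{equation}\label{E:cell}
\calG_\OO\cap\Omega=\calN_-\times\calT\times\calN_+,
\end{equation}
where $\calN_\pm$ is the closure of $N_\pm$ in $U_\pm$.

Since $\ell>n$, the truncated logarithm is an isomorphism of $\OO$-schemes from $U_\pm$ to the affine space $\Lie U_\pm$. It carries $N_\pm$ to the linear subspace $\Lie N_\pm$, whose closure is again an affine space. So \eqref{E:cell} is smooth over $\OO$. The group scheme $\calG_k$ is then smooth at the identity, hence smooth. As $\calG$ is flat, it is smooth too.

The group $M$ is the centralizer of $\lambda$ in $\GL_{n,\OO}$, so \eqref{E:cell} also shows that
\begin{equation}\label{E:centralizer}
\text{the centralizer in $\calG(k)$ of any regular cocharacter of $\calT$ is $\calT(k)$.}
\end{equation}
In particular, $\calT_k$ is a maximal torus of the identity component $(\calG_k)^\circ$.

\smallskip
\noindent\emph{The unipotent radical.} The unipotent radical of $(\calG_k)^\circ$ is normalized by $\Gbar$. Its fixed vectors in a summand $W_j$ of Lemma~\ref{L:summands} therefore form a nonzero $\Gbar$-stable subspace, which must be $W_j$. So the radical is trivial and $(\calG_k)^\circ$ is reductive. Its roots are those of $G$, since both are the nonzero weights of $\calT$ on the free module $\Lie\calG_\OO$.

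\smallskip
\noindent\emph{Connectedness.} Choose a Borel subgroup of $(\calG_k)^\circ$ containing $\calT_k$. By the conjugacy theorems, each component of $\calG_k$ contains an element $x$ normalizing both this Borel subgroup and $\calT_k$. Such an $x$ permutes the positive coroots, so it centralizes their sum, which is a regular cocharacter. By \eqref{E:centralizer}, we have $x\in\calT(k)$. Hence $\calG_k$ is connected. \qed

\medskip
We may now form the derived group scheme $\calS$ of $\calG$. It is semisimple, its formation commutes with base change, and $\calD:=\calG/\calS$ is a torus over $\ZZ_\ell$ \cite[\S5.3]{Con14}.

\subsection{The root spaces}\label{SS:roots}

\begin{prop}\label{P:roots}
We have $\fn(\Gbar)\supseteq\Lie\calS_{\FF_\ell}$.
\end{prop}

\begin{proof}
Let $R$ be the set of roots, written additively. By Lemmas~\ref{L:count} and~\ref{L:lift}, the space $\fn:=\fn(\Gbar)\otimes k$ is a Lie subalgebra of
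\[
\Lie\calG_k=\ft\oplus\bigoplus_{\alpha\in R}\fg_\alpha,\qquad\ft:=\Lie\calT_k.
\]
The characters in $R\cup\{0\}$ take distinct values at $t$, since $\langle t\rangle$ is dense in $T$. These values have the form $\pi_i/\pi_j$, so they remain distinct in $k$ by Lemma~\ref{L:Frobenius}. The displayed sum is therefore the eigenspace decomposition for conjugation by $\bar t$. Since $\bar t\in\Gbar$ preserves $\fn$ and each $\fg_\alpha$ is a line, there is a subset $R_0\subseteq R$ with
\[
\fn=(\fn\cap\ft)\oplus\bigoplus_{\alpha\in R_0}\fg_\alpha.
\]
By (R1), it suffices to prove that $R_0=R$.

Take $\alpha\in R$. The line $\fg_\alpha$ acts nontrivially on some summand $W$ of Lemma~\ref{L:summands}, so $W$ has two weights of the form $\omega$ and $\omega+\alpha$. Consider the weights of $W$ obtained from $\omega$ by adding zero or more elements of $R_0$. Their weight spaces span a nonzero subspace that is stable under $\fn$. By Lemma~\ref{L:Jordan}, this subspace is $W$. Hence
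\[
\alpha=\alpha_1+\cdots+\alpha_m\qquad\text{with }\alpha_1,\dots,\alpha_m\in R_0.
\]

We show by induction on $m$ that any root of this form lies in $R_0$. For an inner product invariant under the Weyl group we have $(\alpha,\alpha)>0$, so $(\alpha,\alpha_i)>0$ for some $i$. Then either $\alpha=\alpha_i$, and we are done, or $\alpha-\alpha_i$ is a root. In the second case $\alpha-\alpha_i\in R_0$ by induction, and (R1) gives $\fg_\alpha=[\fg_{\alpha_i},\fg_{\alpha-\alpha_i}]\subseteq\fn$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}(d)}

Put $P:=\calG(\FF_\ell)^+$ and $d:=\dim\calS_{\FF_\ell}<n^2$. By (R2), we have $\Gbar^+\subseteq P\subseteq\calS(\FF_\ell)$. Proposition~\ref{P:roots} and Lemma~\ref{L:count} give $|\Gbar^+|\geq\frac12(\ell/n^3)^d$. With (R3) and \eqref{E:ell}, this yields
\begin{equation}\label{E:small}
[\calS(\FF_\ell):\Gbar^+]\leq2(2n^3)^d\leq n^{4n^2}<\ell.
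\end{equation}
An element of $\ell$-power order acts trivially on a set with fewer than $\ell$ elements. Applying this to the coset space $\calS(\FF_\ell)/\Gbar^+$, we see that $\Gbar^+$ contains every unipotent element of $P$. So $\Gbar^+=P$.

By (R2) we have $P=P'\subseteq\Gbar'\subseteq\calG(\FF_\ell)'=P$. Thus $\Gamma'$ is a closed subgroup of $\calS(\ZZ_\ell)$ with reduction $P$. Moreover $\fn(P)=\fn(\Gbar)$ contains $\Lie\calS_{\FF_\ell}$. By Lemma~\ref{L:lift}, the group $\Gamma'$ is the full inverse image of $P$ in $\calS(\ZZ_\ell)$. That inverse image contains $\calG(\ZZ_\ell)'$, and therefore $\Gamma'=\calG(\ZZ_\ell)'$. \qed

\medskip
For later use, we note that \eqref{E:small} now gives
\begin{equation}\label{E:derived}
[\calS(\ZZ_\ell):\Gamma']\leq n^{4n^2}.
\end{equation}

\section{The abelian quotient}\label{S:abelian}

Recall that $F=K(A[15])$ contains $K_A^\conn$. Composing $\rho$ with $\calG\to\calD$ gives a homomorphism
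\[
\beta\colon\Gal_F\to\calD(\ZZ_\ell)
\]
whose image is Zariski dense in $\calD_{\QQ_\ell}$. This section proves the following bound.

\begin{prop}\label{P:abelian}
We have $[\calD(\ZZ_\ell):\beta(\Gal_F)]\leq n^{2n}(15^{n^2}e)^{g+1}$.
\end{prop}

Let $X$ be the character group of $\calD$ over $\Qlbar$, which is also that of $G$. Its rank $f$ is at most $g+1$, because a polarization embeds $G$ in $\GSp_{2g,\QQ_\ell}$. Since $\calD$ is a torus over $\ZZ_\ell$, the action of $\Gal_{\QQ_\ell}$ on $X$ is unramified.

\subsection{A homomorphism of tori}

Let $v\mid\ell$ be a place of $F$, with ramification index $e_v$ over $\QQ$. Every $\chi\in X$ occurs in a tensor product of copies of the faithful representation $V\otimes\Qlbar$ and its dual. So $\chi\circ\beta$ is semistable at $v$. Proposition~\ref{P:characters} gives homomorphisms $\mu_\sigma\colon X\to\ZZ$ such that
\begin{equation}\label{E:inertia}
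\chi(\beta(x))=\prod_{\sigma\colon F_v\to\Qlbar}\sigma(\theta_v(x))^{\mu_\sigma(\chi)}\qquad(x\in I_v,\ \chi\in X).
\end{equation}
Apply $\tau\in\Gal_{\QQ_\ell}$ to this identity. The point $\beta(x)$ is $\QQ_\ell$-rational and the exponents are unique, so
\begin{equation}\label{E:equivariant}
\mu_{\tau\sigma}(\tau\chi)=\mu_\sigma(\chi).
\end{equation}
Let $F_v^0/\QQ_\ell$ be the maximal unramified subextension of $F_v$, with valuation ring $\OO_v^0$. An embedding $s\colon F_v^0\to\Qlbar$ has $e_v$ extensions $\sigma$ to $F_v$. The inertia subgroup of $\Gal_{\QQ_\ell}$ permutes them transitively and acts trivially on $X$. By \eqref{E:equivariant} they all have the same $\mu_\sigma$, which we call $\mu_s$. We also put $e_s:=e_v$.

Let $\Sigma$ be the disjoint union over $v\mid\ell$ of the sets of embeddings $s$. The $\ZZ_\ell$-torus
\[
\calR:=\prod_{v\mid\ell}\Res_{\OO_v^0/\ZZ_\ell}\GG_m
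\]
has character group $\ZZ^\Sigma$. By \eqref{E:equivariant}, the map
\[
\varphi^*\colon X\to\ZZ^\Sigma,\qquad\chi\mapsto(e_s\mu_s(\chi))_{s\in\Sigma}
\]
is Galois equivariant. It therefore comes from a homomorphism $\varphi\colon\calR\to\calD$ of tori over $\ZZ_\ell$. Any $a\in(\OO_v^0)^\times$ equals $\theta_v(x)$ for some $x\in I_v$, and \eqref{E:inertia} then says that $\beta(x)=\varphi(a)$. Hence
\begin{equation}\label{E:contained}
\varphi(\calR(\ZZ_\ell))\subseteq\beta(\Gal_F).
\end{equation}

\begin{lemma}\label{L:minor}
The map $\varphi^*$ is injective. The order $m$ of the torsion subgroup of its cokernel is prime to $\ell$ and at most $n^{2n}(15^{n^2}e)^{g+1}$.
\end{lemma}

\begin{proof}
Suppose that $\varphi^*(\chi)=0$. Then $\chi\circ\beta$ is unramified above $\ell$ by \eqref{E:inertia}. It is unramified at the other finite places because inertia acts unipotently there. By class field theory it has finite order. Since $\beta$ has dense image in a torus, $\chi$ is trivial.

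Decompose $V\otimes\Qlbar$ into irreducible representations $V_j$ of $G$, and put $\chi_j:=\det V_j\in X$. The central torus of $G$ acts faithfully on $V$ and by scalars on each $V_j$, and it is isogenous to $\calD_{\QQ_\ell}$. So the $\chi_j$ span $X\otimes\QQ$, and we may assume that $\chi_1,\dots,\chi_f$ is a basis. The Hodge--Tate weights of $V_j$ lie in $\{0,1\}$, so $0\leq\mu_s(\chi_j)\leq n$.

As $\varphi^*$ is injective, there are $s_1,\dots,s_f\in\Sigma$ for which $m_0:=\det(\mu_{s_i}(\chi_j))_{1\leq i,j\leq f}$ is nonzero. Let $Y$ be the saturation of $\varphi^*(X)$ in $\ZZ^\Sigma$, so that $m=[Y:\varphi^*(X)]$. Projection to the coordinates $s_1,\dots,s_f$ embeds $Y$ in $\ZZ^f$. It sends the group generated by $\varphi^*(\chi_1),\dots,\varphi^*(\chi_f)$ to a subgroup of index $e_{s_1}\cdots e_{s_f}|m_0|$. So $m$ divides this product. The lemma follows since, by \eqref{E:ell},
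\[
|m_0|\leq f!\,n^f\leq n^{2n}<\ell\qquad\text{and}\qquad e_s\leq15^{n^2}e\leq 15^{n^2}[K:\QQ]<\ell.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{P:abelian}}

By Lemma~\ref{L:minor}, the map $\varphi$ is faithfully flat and its kernel $\calK$ is smooth, with $m$ components in each geometric fibre. So $\varphi$ is smooth. By Hensel's lemma, a point of $\calD(\ZZ_\ell)$ lies in $\varphi(\calR(\ZZ_\ell))$ as soon as its reduction lies in $\varphi(\calR(\FF_\ell))$. We obtain injections
\[
\calD(\ZZ_\ell)/\varphi(\calR(\ZZ_\ell))\hookrightarrow\calD(\FF_\ell)/\varphi(\calR(\FF_\ell))\hookrightarrow H^1(\FF_\ell,\calK(k))\hookrightarrow H^1(\FF_\ell,\pi_0(\calK_k)),
\]
the last by Lang's theorem. A cocycle is determined by its value at Frobenius, so the group on the right has order at most $m$. The proposition now follows from \eqref{E:contained} and Lemma~\ref{L:minor}. \qed

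\section{Proof of Theorem~\ref{T:main}(a) and (b)}\label{S:ab}

The group $\rho(\Gal_K)$ meets every component of $G_{A,\ell}$, so $\calG_{A,\ell}(\ZZ_\ell)=\rho(\Gal_K)\cdot\calG(\ZZ_\ell)$. The kernel of $\calG(\ZZ_\ell)\to\calD(\ZZ_\ell)$ is $\calS(\ZZ_\ell)$. The group $\Gamma$ meets this kernel in a subgroup containing $\Gamma'$, and its image in $\calD(\ZZ_\ell)$ contains $\beta(\Gal_F)$. Therefore
\[
[\calG_{A,\ell}(\ZZ_\ell):\rho(\Gal_K)]=[\calG(\ZZ_\ell):\Gamma]\leq[\calS(\ZZ_\ell):\Gamma']\cdot[\calD(\ZZ_\ell):\beta(\Gal_F)].
\]
Inserting \eqref{E:derived} and Proposition~\ref{P:abelian} gives \eqref{E:index}. Part (a) follows because $e\leq[K:\QQ]$. If $\ell$ is unramified in $K_A^\conn$, or even just in $K$, then $e=1$ and we obtain part (b). \qed

\begin{thebibliography}{SGA7}

\bibitem[BT84]{BT} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local. II}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{60} (1984).

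\bibitem[CI99]{CI} R.~Coleman and A.~Iovita, \emph{The Frobenius and monodromy operators for curves and abelian varieties}, Duke Math. J. \textbf{97} (1999), 171--215.

\bibitem[Con11]{Con11} B.~Conrad, \emph{Lifting global representations with local properties}, preprint, 2011.

\bibitem[Con14]{Con14} B.~Conrad, \emph{Reductive group schemes}, Autour des sch\'emas en groupes I, Panor. Synth\`eses 42/43, Soc. Math. France, 2014, 93--444.

\bibitem[CR62]{CR} C.~W.~Curtis and I.~Reiner, \emph{Representation theory of finite groups and associative algebras}, Interscience, 1962.

\bibitem[Fal83]{Fal} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[Fon94]{Fon} J.-M.~Fontaine, \emph{Repr\'esentations $p$-adiques semi-stables}, Ast\'erisque \textbf{223} (1994), 113--184.

\bibitem[HP95]{HP} E.~Hrushovski and A.~Pillay, \emph{Definable subgroups of algebraic groups over finite fields}, J. Reine Angew. Math. \textbf{462} (1995), 69--91.

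\bibitem[HL20]{HL} C.~Y.~Hui and M.~Larsen, \emph{Maximality of Galois actions for abelian and hyper-K\"ahler varieties}, Duke Math. J. \textbf{169} (2020), 1163--1207; arXiv:1707.07366.

\bibitem[Kat90]{Katz} N.~M.~Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Stud. 124, Princeton Univ. Press, 1990.

\bibitem[Lar10]{Lar} M.~Larsen, \emph{Exponential generation and largeness for compact $p$-adic Lie groups}, Algebra Number Theory \textbf{4} (2010), 1029--1038.

\bibitem[LP97]{LP97} M.~Larsen and R.~Pink, \emph{A connectedness criterion for $\ell$-adic Galois representations}, Israel J. Math. \textbf{97} (1997), 1--10.

\bibitem[LP11]{LP11} M.~Larsen and R.~Pink, \emph{Finite subgroups of algebraic groups}, J. Amer. Math. Soc. \textbf{24} (2011), 1105--1158.

\bibitem[MT11]{MT} G.~Malle and D.~Testerman, \emph{Linear algebraic groups and finite groups of Lie type}, Cambridge Stud. Adv. Math. 133, Cambridge Univ. Press, 2011.

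\bibitem[MW95]{MW} D.~W.~Masser and G.~W\"ustholz, \emph{Refinements of the Tate conjecture for abelian varieties}, Abelian varieties (Egloffstein, 1993), de Gruyter, 1995, 211--223.

\bibitem[Nor87]{Nori} M.~V.~Nori, \emph{On subgroups of $\GL_n(\FF_p)$}, Invent. Math. \textbf{88} (1987), 257--275.

\bibitem[Ser77]{Ser77} J.-P.~Serre, \emph{Linear representations of finite groups}, Grad. Texts in Math. 42, Springer, 1977.

\bibitem[Ser98]{Ser98} J.-P.~Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, A K Peters, 1998.

\bibitem[Ser00]{Ser00} J.-P.~Serre, \emph{\OE uvres. Collected papers IV}, Springer, 2000.

\bibitem[SGA7]{SGA7} A.~Grothendieck, with M.~Raynaud and D.~S.~Rim, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer, 1972.

\bibitem[Win02]{Win} J.-P.~Wintenberger, \emph{D\'emonstration d'une conjecture de Lang dans des cas particuliers}, J. Reine Angew. Math. \textbf{553} (2002), 1--16.

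\bibitem[Zyw19]{Zyw} D.~Zywina, \emph{An effective open image theorem for abelian varieties}, arXiv:1910.14171, 2019.

\end{thebibliography}

\end{document}
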